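# Three-dimensional Heterotic solitons with parallel or vanishing torsion: a local classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moroianu, Pino Carmona and Shahbazi classified compact three-dimensional Heterotic solitons with non-zero parallel torsion, and left the case of zero torsion open. We settle that case and remove the compactness hypothesis altogether. Every three-dimensional Heterotic soliton with parallel, possibly zero, torsion has constant dilaton and is locally flat, hyperbolic or Heisenberg. On a closed manifold the same conclusion holds for arbitrary skew-symmetric torsion.

## 1. Introduction

Let $M$ be a connected oriented three-manifold and let $\kappa>0$. A *Heterotic soliton* [1] consists of a Riemannian metric $g$, a closed one-form $\varphi$, a three-form $H=h\,\mathrm{vol}_g$ and a metric connection $D$ on $TM$, all smooth, such that

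$$
\begin{aligned}
&\mathrm{Ric}+\nabla\varphi-\tfrac12h^2g+\kappa\,R^D\circ R^D=0, &&\qquad d_D^*R^D+\varphi\lrcorner R^D=0,\\
&\delta\varphi+|\varphi|^2-h^2+\kappa|R^D|^2=0, &&\qquad dh=h\varphi .
\end{aligned}\tag{1.1}
$$

Here $\nabla$ is the Levi-Civita connection, $(R^D\circ R^D)(X,Y)=\langle X\lrcorner R^D,Y\lrcorner R^D\rangle$, and forms carry the determinant norm. As in the computations of [1], $d_D^*R^D=-\sum_i e_i\lrcorner D_{e_i}R^D$, with $D$ acting on all indices. Locally $\varphi=df$, and $f$ is called the *dilaton*. We write $s$ for the scalar curvature.

Using the cross product, write
$$D_XY=\nabla_XY+AX\times Y,\qquad A\in\Gamma(\operatorname{End}TM).$$
The torsion of $D$ is *parallel* if $DA=0$. It is *skew-symmetric* if $A=\alpha\,\mathrm{Id}$ for a function $\alpha$. The soliton is *torsionless* if $A=0$.

### Previous results

The best previous classification results known to me all assume that $M$ is closed.

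* Moroianu, Pino Carmona and Shahbazi [1] proved that a non-trivial soliton with **non-zero** parallel torsion is hyperbolic or a quotient of the Heisenberg group. If this torsion is also skew-symmetric, then $-24<\kappa s<0$.
* In [2] the same authors proved that a non-flat torsionless soliton is hyperbolic **if its dilaton is constant or its curvature is harmonic**. They also proved that these solitons are isolated in the moduli space. They call the existence of compact torsionless solitons with non-constant dilaton "a major open problem".
* Earlier, Moroianu, Murcia and Shahbazi [3] classified the compact "strong" solitons, for which the connection has torsion $-H$.

### New results

**Theorem A.** *Let $(g,\varphi,h,D)$ be a three-dimensional Heterotic soliton with $DA=0$. We allow $A=0$ and assume neither compactness nor completeness. Then $\varphi=0$, $h$ is constant, $s=-h^2/2$, and exactly one of the following holds.*

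* **(F)** *$h=0$, and both $g$ and $D$ are flat.*
* **(H)** *$g$ has constant negative curvature, and $A=\alpha\,\mathrm{Id}$ for a constant $\alpha$ with $\kappa(h^2+12\alpha^2)^2=48h^2$.*
* **(N)** *There are constants $\alpha\neq0$ and $\gamma$ with $h^2=4\alpha^2$ and $\kappa(2\alpha+\gamma)^2=1$ such that $g$ is locally the Heisenberg metric $dx^2+dy^2+(dz+2\alpha x\,dy)^2$ and $A=\alpha\,\mathrm{Id}+\gamma\,\xi\otimes\xi$. Here $\xi=\partial_z$ satisfies $\nabla_X\xi=\alpha\,\xi\times X$.*

*Conversely, all such data solve (1.1).*

The case $A=0$ answers the question of [2] negatively, even for germs of solutions.

**Corollary B.** *Every torsionless three-dimensional Heterotic soliton has constant dilaton. It is flat with $h=0$, or it has constant curvature $-4/\kappa$ and $\kappa h^2=48$. On a closed manifold, the moduli space of non-flat torsionless solitons (with $h>0$) is a single point if $M$ is hyperbolic, and is empty otherwise.*

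**Corollary C.** *Let $M$ be closed and let $D$ have skew-symmetric torsion, not assumed parallel or non-zero. Then the conclusions of Theorem A hold and $-24\le\kappa s\le0$. Moreover, $\kappa s=-24$ if and only if the soliton is torsionless and not flat.*

The main work is the torsionless case. Section 3 shows that a non-constant dilaton would give a solution of an overdetermined polynomial ODE. Section 4 shows that such a solution lies on an algebraic curve, and excludes it by examining poles. Sections 5 and 6 treat non-zero torsion and finish the proofs. They follow the case division of [1] and use some of its computations, but replace its global arguments by local ones.

## 2. The equations

Rescaling $g$, we assume $\kappa=1$. Work locally, with $\varphi=df$. Put $w=h^2$, so that $dw=2w\,df$. In an orthonormal frame, write $f_i=e_i(f)$.

Define an endomorphism $Q$ by
$$R^D_{X,Y}Z=-Q(X\times Y)\times Z,$$
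and let $P$ be the corresponding endomorphism for $\nabla$. For a unit vector $X$, the number $\langle PX,X\rangle$ is the sectional curvature of $X^\perp$. The tensor $P$ is symmetric, and
$$\mathrm{Ric}=(\operatorname{tr}P)\,\mathrm{Id}-P,\qquad s=2\operatorname{tr}P,\qquad \operatorname{div}P=0 .$$

We have $|R^D|^2=|Q|^2=\operatorname{tr}Q^TQ$ and $R^D\circ R^D=|Q|^2\mathrm{Id}-Q^TQ$. Hence (1.1) gives

$$\nabla^2f=\left(\tfrac w2-|Q|^2\right)\mathrm{Id}+Q^TQ-\mathrm{Ric},\tag{2.1}$$
$$|\nabla f|^2=\tfrac52w-s-3|Q|^2,\tag{2.2}$$
$$\sum_i(D_{e_i}Q-f_iQ)(e_i\times X)=0\quad\text{for all }X.\tag{2.3}$$

Equation (2.2) is the sum of the third equation in (1.1) and the trace of the first. It also follows that
$$df=0\quad\Longrightarrow\quad w\text{ is constant},\quad |Q|^2=w,\quad s=-w/2.\tag{2.4}$$

The curvatures of $D$ and $\nabla$ are related by
$$(P-Q)(X\times Y)=(\nabla_XA)Y-(\nabla_YA)X+AX\times AY.\tag{2.5}$$
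If $DA=0$, then $(\nabla_XA)Y=A(AX\times Y)-AX\times AY$, so
$$(Q-P)(X\times Y)=AX\times AY-A(AX\times Y+X\times AY).\tag{2.6}$$

## 3. Zero torsion: reduction to an ODE

Sections 3 and 4 prove the following statement.

**Theorem 3.1.** *If $D=\nabla$, then $df=0$.*

Suppose not. Restrict to a connected open set on which $df\ne0$, the eigenvalues $K_i$ of $P=Q$ have constant multiplicities, and there is a smooth orthonormal eigenframe $e_i$. We shrink this set freely. Throughout this section, $(i,j,k)$ is a permutation of $(1,2,3)$, with no implicit summation.

Put $t=\operatorname{tr}P$, $N=|P|^2$ and $\lambda=\frac w2-t-N$. Equation (2.1) becomes
$$\nabla^2f=P+P^2+\lambda\,\mathrm{Id}.\tag{3.1}$$
Thus the Hessian is diagonal, with eigenvalues
$$\mu_i=\tfrac w2-K_j-K_k-K_j^2-K_k^2 .$$
Equation (2.3) says that $e^{-f}P$ is a Codazzi tensor. Equivalently,
$$S_{pqr}=\langle(\nabla_{e_p}P-f_pP)e_q,e_r\rangle$$
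is totally symmetric. Its components are
$$S_{pqq}=e_p(K_q)-f_pK_q,\qquad S_{pqr}=(K_q-K_r)\langle\nabla_{e_p}e_q,e_r\rangle\quad(q\neq r).\tag{3.2}$$
Finally, set
$$\nu_{ij}=w-4K_j^2+2K_k^2 .$$

**Lemma 3.2.** *We have*
$$e_i(t)=(K_j+K_k)f_i,\qquad 3e_i(N)=(4w+2K_j^2+2K_k^2)f_i,\tag{3.3}$$
$$(K_j-K_i)S_{ijk}=0,\qquad 3(K_j-K_i)S_{ijj}=\nu_{ij}f_i.\tag{3.4}$$

*Proof.* Since $\operatorname{div}P=0$, the equality $\sum_pS_{ipp}=\sum_pS_{ppi}$ reads $e_i(t)-tf_i=-K_if_i$. This is the first identity, which also appears in [2]. Differentiating (2.2) gives $2\mu_if_i=5wf_i-2e_i(t)-3e_i(N)$, which is the second. Consequently
$$e_i(\lambda)=-\left(\tfrac w3+K_j+K_k+\tfrac23K_j^2+\tfrac23K_k^2\right)f_i .$$

Differentiating (3.1) gives
$$(\nabla_{e_p}\nabla^2f)_{qr}=(1+K_q+K_r)(S_{pqr}+f_pK_q\delta_{qr})+e_p(\lambda)\delta_{qr}.$$
Insert this in the Ricci identity
$$(\nabla_{e_i}\nabla^2f)e_j-(\nabla_{e_j}\nabla^2f)e_i=K_k(f_je_i-f_ie_j).$$
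The $e_k$-component is $(K_j-K_i)S_{ijk}=0$. The $e_j$-component is
$$(K_j-K_i)S_{ijj}+(K_j+2K_j^2)f_i+e_i(\lambda)=-K_kf_i .$$
Substituting $e_i(\lambda)$ completes the proof. ∎

**Lemma 3.3.** *The vector $\nabla f$ is an eigenvector of $P$ for a simple eigenvalue.*

*Proof.* We distinguish cases by the number of distinct eigenvalues.

**One eigenvalue.** By Schur's lemma the eigenvalue is constant. Then (3.3) gives $P=0$ and $w=0$. Now (2.2) gives $df=0$, a contradiction.

**Two eigenvalues.** Let $K_1\neq K_2=K_3$, and suppose $f_2\ne0$ on an open set. By (3.2), $S_{233}=S_{323}=0$, so $e_2(K_2)=K_2f_2$. By (3.3), $e_2(K_1)=(K_1-K_2)f_2$, so $S_{211}=-K_2f_2$. Equation (3.4) for $(i,j)=(2,3)$ and $(2,1)$ gives
$$w-4K_2^2+2K_1^2=0,\qquad -3K_2(K_1-K_2)=6(K_2^2-K_1^2).$$
The second equation gives $K_2=-2K_1$. Differentiating the first along $e_2$ gives $K_1K_2=0$. Hence $K_1=K_2=0$, a contradiction. So $f_2=0$, and likewise $f_3=0$.

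**Three eigenvalues.** Suppose, after relabelling, that $f_1f_2\neq0$ on an open set. For this step only, put
$$(x,y,z)=(c_1,c_2,c_3)=e^{-f}(K_1,K_2,K_3),\qquad \omega=e^{-2f}w,\qquad n_{ij}=\omega-4c_j^2+2c_k^2 .$$
Note that $\omega$ is constant. Let $V_i=3e_i/f_i$ for $i=1,2$. By (3.2)–(3.4),
$$V_i(c_j)=\frac{n_{ij}}{c_j-c_i},\qquad V_i(x+y+z)=-3c_i,\tag{3.5}$$
and
$$\nabla_{e_j}e_i=-b_{ij}f_ie_j,\qquad b_{ij}=\frac{n_{ij}}{3(c_i-c_j)^2}.$$
Thus $[e_1,e_2]=b_{12}f_1e_2-b_{21}f_2e_1$. Since the Hessian is diagonal, $e_j(f_i)=-b_{ij}f_if_j$. Together these give
$$[V_1,V_2]=3(b_{12}+b_{21})(V_2-V_1).$$

We apply this identity to $z$. Put
$$u=z-x,\quad v=z-y,\quad d=x-y,\quad \sigma=x+y,\quad r=x^2+y^2,$$
and let $p_1=V_1z=n_{13}/u$ and $p_2=V_2z=n_{23}/v$. Then
$$E:=V_2p_1-V_1p_2+\frac{n_{12}+n_{21}}{d^2}(p_2-p_1)=0 .$$

By (3.5),
$$u\,V_2p_1=-(8z+4y)p_2-12y^2-4y\,V_2x+p_1(V_2x-p_2),$$
where $V_2x=n_{21}/d$ and $vd\,(V_2x-p_2)=u\,(n_{21}+6(z+x)d)$. Therefore
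$$uvd\,V_2p_1=n_{13}n_{21}+6(z+x)d\,n_{13}-(8z+4y)d\,n_{23}-4yv\,n_{21}-12y^2vd .$$
Interchanging $x\leftrightarrow y$ and $1\leftrightarrow2$ gives $-uvd\,V_1p_2$. Also $uv(p_2-p_1)=(2\sigma u-n_{13})d$. Hence $uvd\,E=T_1+\dots+T_5$, where

$$
\begin{aligned}
T_1&=\big[(14z+10x)n_{13}-(14z+10y)n_{23}\big]d=d^2(10\omega-40z^2-28z\sigma-20xy),\\
T_2&=12(x^2u-y^2v)d=12d^2(z\sigma-\sigma^2+xy),\\
T_3&=n_{13}n_{21}+n_{23}n_{12}=2\omega^2-\omega(4z^2+2r)-16z^4+20z^2r-16x^2y^2,\\
T_4&=-4yv\,n_{21}-4xu\,n_{12}=4\omega(r-z\sigma)-8z^3\sigma+8z^2r+16xyz\sigma-32x^2y^2,\\
T_5&=(2\sigma u-n_{13})(n_{12}+n_{21})=(-\omega+4z^2+2z\sigma-2r-2xy)(2\omega+4z^2-4r).
\end{aligned}
$$

The last three terms add up to $d^2(2\omega+4z^2-8z\sigma+8\sigma^2+8xy)$. We obtain the key identity
$$0=uvd\,E=4(x-y)^2\left[\,3\omega-(x+y+3z)^2\right].\tag{3.6}$$

So $x+y+3z$ is locally constant. Applying $V_1$ and $V_2$ to it gives
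$$2n_{13}=3x(z-x),\qquad 2n_{23}=3y(z-y).$$
Subtracting and dividing by $x-y$ gives $x+y+3z=0$. Then $\omega=0$ by (3.6), and the first equation becomes $7(x^2+3xz+4z^2)=0$. This quadratic form is positive definite. Hence $x=z=0$, contradicting $K_1\neq K_3$. ∎

After relabelling, $\nabla f=\psi e_1$ with $\psi\ne0$ and $K_1$ simple. From now on write $(x,y,z)=(K_1,K_2,K_3)$, and let a prime denote the derivative along $e_1$. Since the Hessian is diagonal,
$$\nabla_{e_1}e_1=0,\qquad\nabla_{e_2}e_1=ae_2,\qquad\nabla_{e_3}e_1=be_3,$$
where $a=\mu_2/\psi$ and $b=\mu_3/\psi$. Along an integral curve of $e_1$ we have

$$x'=a(y-x)+b(z-x),\quad y'=\psi y-a(y-x),\quad z'=\psi z-b(z-x),\quad h'=\psi h,\tag{3.7}$$
$$a'=-a^2-z,\qquad b'=-b^2-y,\tag{3.8}$$
$$\psi'=\mu_1,\qquad a\psi=\mu_2,\qquad b\psi=\mu_3,\qquad\psi^2=\rho,\tag{3.9}$$
$$3(y-x)^2a=-\nu_{12}\psi,\qquad3(z-x)^2b=-\nu_{13}\psi.\tag{3.10}$$

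The coefficients are the following polynomials in $x,y,z,h$, with $w=h^2$:
$$
\begin{aligned}
\mu_1&=\tfrac w2-y-z-y^2-z^2, &\qquad \nu_{12}&=w-4y^2+2z^2,\\
\mu_2&=\tfrac w2-x-z-x^2-z^2, & \nu_{13}&=w-4z^2+2y^2,\\
\mu_3&=\tfrac w2-x-y-x^2-y^2, & \rho&=\tfrac52w-2(x+y+z)-3(x^2+y^2+z^2).
\end{aligned}
$$

Indeed, (3.7) follows from $S_{122}=S_{212}$, $S_{133}=S_{313}$, (3.3) and $dh=h\,df$. Equations (3.8) are the Riccati equations of the geodesic field $e_1$. Equations (3.9) come from (3.1) and (2.2), and (3.10) is (3.4).

In addition, one of the following holds identically:
$$\textbf{(I)}\quad x=-ab,\qquad\qquad\textbf{(II)}\quad y=z\ \text{ and }\ a=b.$$
If $y=z$, then $\mu_2=\mu_3$, which gives (II). If $y\ne z$, then $f_2=f_3=0$ and (3.4) give $S_{233}=S_{322}=0$. By (3.2), the frame $e_2,e_3$ is then parallel for the induced connection on each level surface of $f$. These surfaces are therefore flat, and the Gauss equation gives (I).

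## 4. The ODE has no solution

The next proposition completes the proof of Theorem 3.1. Its second step is a leading-order analysis in the spirit of the classical Kovalevskaya–Painlevé test.

**Proposition 4.1.** *The system (3.7)–(3.10), together with (I) or (II), has no real solution on an open interval with $\psi$ nowhere zero.*

*Proof.* Suppose there is one. It solves a polynomial ODE, so it is real analytic. Its components therefore generate a field
$$\mathbb F=\mathbb C(x,y,z,h,a,b,\psi)$$
of meromorphic functions on the interval, closed under differentiation. By (3.9), $\mathbb F$ is algebraic over $\mathbb C(x,y,z,h)$. We will use the symmetry $(y,a)\leftrightarrow(z,b)$ of the system.

**Step 1: $\mathbb F$ has transcendence degree at most one over $\mathbb C$.**

It suffices to find polynomial relations among $x,y,z,h$ whose top-degree parts have finitely many common projective zeros. The affine variety they define then has finitely many points at infinity, so its dimension is at most one. A hat will denote the quadratic part of $\mu_i$ or $\rho$.

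*Case (I).* Equations (3.9) and (3.10) give the quartic relations
$$\mu_2\mu_3+x\rho=0,\qquad \nu_{13}\mu_2-3x(z-x)^2=0,\qquad 3(y-x)^2\mu_2+\nu_{12}\rho=0,$$
together with their images under $y\leftrightarrow z$.

At a common zero of the quartic parts, $\hat\mu_2\hat\mu_3=0$. By symmetry assume $\hat\mu_3=0$, that is, $h^2=2x^2+2y^2$. Then
$$\hat\mu_2=y^2-z^2,\quad \nu_{12}=2(x^2-y^2+z^2),\quad\nu_{13}=2(x^2+2y^2-2z^2),\quad\hat\rho=2x^2+2y^2-3z^2 .$$
The second relation gives $z^2=y^2$ or $z^2=y^2+x^2/2$. The third then gives, respectively,
$$x^2(2x^2-y^2)=0\qquad\text{or}\qquad x^2y(2x-3y)=0 .$$
So there are finitely many points $[x:y:z:h]$.

*Case (II).* Put $d=y-x$ and $m=w-2y^2$. Then
$$d'=\psi y-3ad,\qquad m'=2\psi m+4yad,\qquad 3d^2a+m\psi=0 .$$
Differentiating the last equation gives
$$10yd\,a\psi-21d^2a^2+2m\psi^2+m\mu_1-3d^2y=0.$$
Using $3d^2a=-m\psi$ and (3.9), we obtain two quartic relations in $x,y,h$:
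$$3d^2\mu_2+m\rho=0,\qquad(10yd+7m-6d^2)\mu_2+m\mu_1-3d^2y=0 .$$
On the line $y=0$ in $\mathbb{CP}^2$, twice their quartic parts are
$$5w^2-3x^2w-6x^4\qquad\text{and}\qquad4(w-x^2)(2w-3x^2).$$
These vanish together only at $x=h=0$. A common component of the two plane quartics would meet this line, so there is none. Hence the quartics meet in finitely many points.

**Step 2: $x,y,z,h$ are constant.**

Suppose not. By Step 1, $\mathbb F$ is isomorphic to the field of meromorphic functions on a compact Riemann surface. Choose a point of this surface at which one of $x,y,z,h$ has a pole, and a local coordinate $\tau\in\mathbb F$ centred there. Write $\deg u=-\operatorname{ord}_\tau u$ for the pole order of $u\in\mathbb F$.

Every $\mathbb C$-linear derivation of $\mathbb F$ is a multiple of $d/d\tau$, so $u'=\tau'\,du/d\tau$, with $\tau'\ne0$. Put $\varepsilon=\deg(\tau'/\tau)$. Then
$$\deg u'=\deg u+\varepsilon\ \ \text{ if }\deg u\ge1,\qquad\qquad\deg u'\le\varepsilon-1\ \ \text{ if }\deg u\le0.\tag{4.1}$$

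Let $n\geq1$ be the largest of the degrees of $x,y,z,h$. When $\deg u\le n$, let $\bar u$ be the coefficient of $\tau^{-n}$ in $u$. By construction,
$$(\bar x,\bar y,\bar z,\bar h)\neq0.\tag{4.2}$$
Since $\psi^2=\rho$, we have $\deg\psi\le n$.

*(a) We have $\deg a\le n$ and $\deg b\le n$.*

Suppose $\deg a>n$. Then (3.8) and (4.1) give $\varepsilon=\deg a>n$. So the derivative of any element of degree $n$ has degree greater than $2n$. But $h'=\psi h$ and $(x+y+z)'=\psi(y+z)$ have degree at most $2n$. Hence $\bar h=0$ and $\bar x+\bar y+\bar z=0$.

Comparing degrees in $a\psi=\mu_2$ gives $\bar\psi=0$, and comparing degrees in (3.10) gives $\bar y=\bar x$. Now $\psi^2=\rho$ gives $0=\bar x^2+\bar y^2+\bar z^2=6\bar x^2$. This contradicts (4.2). The argument for $b$ is symmetric.

By (a), the right-hand sides of (3.7) have degree at most $2n$, so $\varepsilon\le n$. Let $\ell$ be the coefficient of $\tau^{-n}$ in $-n\tau'/\tau$. If $\deg u\le n$, the coefficient of $\tau^{-2n}$ in $u'$ is $\ell\bar u$. Taking leading coefficients in (3.7)–(3.10) gives

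$$\ell\bar x=\bar a(\bar y-\bar x)+\bar b(\bar z-\bar x),\qquad \ell\bar y=\bar\psi\bar y-\bar a(\bar y-\bar x),\qquad(\ell-\bar\psi)\bar h=0,\tag{4.3}$$
$$\bar a(\bar a+\ell)=\bar b(\bar b+\ell)=0,\tag{4.4}$$
$$\ell\bar\psi=\tfrac12\bar h^2-\bar y^2-\bar z^2,\qquad\bar a\bar\psi=\tfrac12\bar h^2-\bar x^2-\bar z^2,\qquad\bar b\bar\psi=\tfrac12\bar h^2-\bar x^2-\bar y^2,\tag{4.5}$$
$$\bar\psi^2=\tfrac52\bar h^2-3(\bar x^2+\bar y^2+\bar z^2),\qquad3(\bar y-\bar x)^2\bar a=-(\bar h^2-4\bar y^2+2\bar z^2)\bar\psi.\tag{4.6}$$

*(b) We have $\ell\ne0$, and hence $\varepsilon=n$.*

If $\ell=0$, then $\bar a=\bar b=0$. By (4.5), $\bar x^2=\bar y^2=\bar z^2=\bar h^2/4$. Then (4.6) gives $\bar\psi^2=\bar h^2/4$, while (4.3) gives $\bar\psi\bar h=0$. This contradicts (4.2).

*(c) If $\bar b=0$, then $\bar y=0$. Symmetrically, if $\bar a=0$, then $\bar z=0$.*

If $1\le\deg b<n$, then $\deg b'=\deg b+n>\deg(b^2+y)$, contradicting (3.8). So $\bar b=0$ forces $\deg b\le0$. Then $y=-b'-b^2$ has degree at most $n-1$ by (4.1).

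*(d) Conclusion.* By (4.4) and symmetry, three cases remain. Each contradicts (4.2).

* Let $\bar a=\bar b=0$. By (c), $\bar y=\bar z=0$. Then (4.3) gives $\bar x=0$, and (4.5) gives $\bar h=0$.
* Let $\bar a=-\ell$ and $\bar b=0$. By (c), $\bar y=0$. The second equation of (4.3) gives $\bar x=0$, and the third of (4.5) gives $\bar h=0$. Now (4.6) reads $\bar\psi^2=-3\bar z^2$ and $\bar z^2\bar\psi=0$, so $\bar z=0$.
* Let $\bar a=\bar b=-\ell$. Then $\deg(ab)=2n>\deg x$, so (I) fails and $y=z$. Equation (4.3) gives $\bar x=2\bar y$ and $(\bar\psi-2\ell)\bar y=0$. If $\bar y\ne0$, then $\bar\psi=2\ell$ and $\bar h=0$, and (4.6) gives the impossible equality $-3\ell\bar y^2=4\ell\bar y^2$. So $\bar x=\bar y=\bar z=0$. Now (4.6) reads $\bar\psi^2=\frac52\bar h^2$ and $\bar h^2\bar\psi=0$, so $\bar h=0$.

**Step 3: constant $x,y,z,h$ are impossible.**

Return to the real solution. Since $\psi\ne0$, (3.7) gives
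$$h=0,\qquad a(y-x)=\psi y,\qquad b(z-x)=\psi z,\qquad y+z=0 .$$
Then (3.10) gives $3y(y-x)=2y^2$ and $3z(z-x)=2z^2$. Adding these gives $y^2+z^2=0$, so $y=z=0$ and $ax=0$. Multiplying $a\psi=\mu_2$ by $x$ gives $x^2(1+x)=0$. Therefore $\psi^2=-2x-3x^2\in\{0,-1\}$, a contradiction. ∎

## 5. Parallel torsion without compactness

Throughout this section $DA=0$, and all statements are local.

**Lemma 5.1.** *If $Q=0$ on an open set, then $df=0$ there.*

*Proof.* By (2.6), $P$ is $D$-parallel, so $\mathrm{Ric}$ has constant eigenvalues. We have
$$\nabla^2f=\tfrac w2\mathrm{Id}-\mathrm{Ric},\qquad|\nabla f|^2=\tfrac52w-s .$$
Differentiating the second equation gives $\mathrm{Ric}(\nabla f)=-2w\nabla f$.

On the open set where $df\neq0$, the function $-2w$ is thus an eigenvalue of $\mathrm{Ric}$, so it is locally constant. Since $dw=2w\,df$, it vanishes. Then $0=\operatorname{div}(\mathrm{Ric}(\nabla f))=-|\mathrm{Ric}|^2$ on this set. This gives $|\nabla f|^2=0$, so the set is empty. ∎

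**Lemma 5.2.** *Suppose $Q$ is nowhere zero and $D\xi=0$ for a unit vector field $\xi$. Then $df=0$ and* (N) *holds.*

*Proof.* Put $JX=\xi\times X$ and $\Pi=\mathrm{Id}-\xi\otimes\xi$. The curvature of $D$ annihilates $\xi$, so $Q$ has image $\mathbb R\xi$. The curvature also commutes with $A$, so $[A,J]=0$. Hence
$$A=\alpha\,\mathrm{Id}+\beta J+\gamma\,\xi\otimes\xi,\qquad\nabla\xi=\alpha J-\beta\Pi,$$
with $\alpha,\beta,\gamma$ constant. Thus $d\xi=2\alpha*\xi$ and $\operatorname{div}\xi=-2\beta$, and $dd\xi=0$ gives $\alpha\beta=0$.

Formula (2.6) now gives
$$Q=P+(\beta^2-\alpha^2)\mathrm{Id}-2\alpha\gamma\,\xi\otimes\xi.\tag{5.1}$$
So $Q$ is symmetric, and $Q=q\,\xi\otimes\xi$ with $q$ nowhere zero. The equations $\operatorname{div}P=0$, (2.3), (2.1) and (2.2) become

$$\xi(q)=2\beta q,\qquad\Pi(\nabla q-q\nabla f)=0,\tag{5.2}$$
$$\nabla^2f=\left(\tfrac w2-2\alpha^2+2\beta^2\right)\mathrm{Id}-(q+q^2+2\alpha\gamma)\Pi,\tag{5.3}$$
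$$|\nabla f|^2=\tfrac52w-6\alpha^2+6\beta^2-4\alpha\gamma-2q-3q^2.\tag{5.4}$$

**Suppose $\alpha\ne0$**, so that $\beta=0$. By (5.2), $d(\log|q|-f)=u\,\xi$ for a function $u$. Then $0=\xi\wedge d(u\xi)=2\alpha u\,\mathrm{vol}_g$, so $u=0$. Since $\xi(q)=0$, we get $\xi(f)=0$. For $X\perp\xi$, (5.3) gives $0=X(\xi f)=\alpha\langle JX,\nabla f\rangle$. Thus $df=0$.

By (5.3) and (2.4), $q^2=w=4\alpha^2$ and $q=-2\alpha(2\alpha+\gamma)$. Hence $(2\alpha+\gamma)^2=1$. By (5.1), the plane $\xi^\perp$ has curvature $-3\alpha^2$. The field $\xi$ is Killing, and by O'Neill's formula its local orbit space has curvature $-3\alpha^2+3\alpha^2=0$. In oriented Euclidean coordinates on that surface, $d\xi=2\alpha\,dx\wedge dy$. So $g=dx^2+dy^2+(dz+2\alpha x\,dy)^2$, and (N) holds.

**Suppose $\alpha=0$.** We derive a contradiction. Put $p=\xi(f)$. By (5.3),
$$\xi(p)=\tfrac w2+2\beta^2.\tag{5.5}$$
Differentiating (5.4) along $\xi^\perp$ and along $\xi$, and using (5.2) and (5.3), gives
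$$(w-\beta^2-q^2)\,\Pi\nabla f=0,\qquad(w-\beta^2)p=\beta q(1+3q).\tag{5.6}$$

If $\Pi\nabla f\ne0$ on an open set, then $w=\beta^2+q^2$ there. Differentiating along $\Pi\nabla f$ gives $w=q^2\neq0$, so $\beta=0$. Then $p=0$ by (5.6), contradicting (5.5).

Hence $\nabla f=p\xi$, and the $\xi^\perp$-part of (5.3) gives
$$w=2q+2q^2-2\beta p-4\beta^2.$$
Substituting this in (5.4) and (5.6) gives
$$p^2+5\beta p+4\beta^2=2q^2+3q,\qquad(2q^2+2q-2\beta p-5\beta^2)p=\beta q(1+3q).$$
The top-degree parts in $(p,q)$ are $p^2-2q^2$ and $2pq^2$, which have no common projective zero. So these two equations have finitely many solutions, and $p$ is locally constant. By (5.5), $w=\beta=0$. Then $q=-1$ and $p^2=-1$, a contradiction. ∎

**Lemma 5.3.** *If $A=\alpha\,\mathrm{Id}$ with $\alpha$ constant, then $df=0$. If moreover $w\ne0$, then* (H) *or* (N) *holds.*

*Proof.* By (2.6), $Q=P-\alpha^2\mathrm{Id}$. So $Q$ is symmetric and divergence-free, and by (2.1) it commutes with $\nabla^2f$. Put $C=e^{-f}Q$, let $C_0$ be its trace-free part, and define
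$$(\operatorname{curl}C)Z=\sum_ie_i\times(\nabla_{e_i}C)Z.$$
Equation (2.3) is equivalent to $\sum_ie_i\times(D_{e_i}C)Z=0$. We have
$$\sum_ie_i\times(e_i\times CZ)=-2CZ,\qquad\sum_ie_i\times C(e_i\times Z)=CZ-(\operatorname{tr}C)Z,$$
so this equation reads
$$\operatorname{curl}C=3\alpha C_0.\tag{5.7}$$
Its skew-symmetric part gives
$$\nabla\operatorname{tr}C=\operatorname{div}C=-C\nabla f.\tag{5.8}$$

*The dilaton is constant.* For $\alpha=0$ this is Theorem 3.1. For $\alpha\neq0$ we take the divergence of (5.7) and also evaluate (5.7) on $\nabla f$, as in [1, §6].

By the Ricci identity, $\sum_j\langle(\nabla_{e_j}\operatorname{curl}C)Z,e_j\rangle$ equals, up to sign,
$$\sum_k\langle Pe_k\times CZ-C(Pe_k\times Z),e_k\rangle.$$
Each term vanishes in a common eigenframe of $P$ and $C$. Thus $\operatorname{div}C_0=0$. With (5.8), this gives $\nabla\operatorname{tr}C=0$ and $C\nabla f=0$. Taking the curl of the vector field $C\nabla f$ gives
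$$0=3\alpha C_0\nabla f+\sum_ie_i\times C(\nabla^2f)e_i=-\alpha(\operatorname{tr}C)\nabla f,$$
because $C\,\nabla^2f$ is symmetric.

On the open set where $df\ne0$, the eigenvalues of $Q$ are therefore $0,q,-q$. By (2.1), $\nabla^2f-Q-Q^2$ is a multiple of the identity, so
$$0=\operatorname{div}(Q\nabla f)=\langle Q,\nabla^2f\rangle=\operatorname{tr}Q^2+\operatorname{tr}Q^3=2q^2 .$$
By Lemma 5.1, this set is empty.

*The metric.* Take $f=0$, so $C=Q$, and let $w\ne0$. By (5.8) and (2.4), $\operatorname{tr}Q$ and $|Q|$ are constant. So $|Q_0|$ is constant.

If $Q=q\,\mathrm{Id}$, then (2.4) gives $w=3q^2$ and $6(q+\alpha^2)=-w/2$. Hence $(w+12\alpha^2)^2=48w$, and (H) holds.

Otherwise $Q$ has exactly two eigenvalues, because $Q+Q^2$ is a multiple of the identity. They are constant, since $\operatorname{tr}Q$ and $|Q|$ are. Write $Q=c\,\mathrm{Id}+q\,\xi\otimes\xi$ with $q\ne0$ and $|\xi|=1$, and let $LX=\nabla_X\xi$. From $\operatorname{div}Q=0$ we get $L\xi=0$. For $Z\perp\xi$, (5.7) reads $(L^TZ)\times\xi=-\alpha Z$. Therefore $LX=\alpha\,\xi\times X$, which means $D\xi=0$. Lemma 5.2 gives (N). ∎

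## 6. Proofs of the main results

**Proof of Theorem A.** If $A$ is a multiple of the identity, that multiple is constant, and Lemma 5.3 gives $\varphi=0$.

Otherwise $D$ has a parallel unit vector field near each point. If the skew-symmetric part of $A$ is non-zero, take its axis. If it is zero, take a unit eigenvector for a simple eigenvalue of $A$. Lemmas 5.1 and 5.2 then give $\varphi=0$ on the interior of $\{Q=0\}$ and on $\{Q\ne0\}$. The union of these sets is dense, so $\varphi=0$ on $M$.

By (2.4), $w=|Q|^2=-2s$ is constant. If $w=0$, then $Q=0$, and (2.1) gives $\mathrm{Ric}=0$. This is (F). If $w\neq0$, then $Q$ is nowhere zero, and Lemmas 5.2 and 5.3 give (H) or (N) near each point. These two cases are mutually exclusive. Since $M$ is connected, one of them holds throughout, with the same constants.

Conversely, (F) clearly solves (1.1). In case (H), (2.6) and $s=-w/2$ give
$$Q=-\tfrac1{12}(w+12\alpha^2)\,\mathrm{Id},\qquad\mathrm{Ric}=-\tfrac w6\,\mathrm{Id}.$$
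In case (N) we have $D\xi=0$, and
$$Q=-2\alpha(2\alpha+\gamma)\,\xi\otimes\xi,\qquad\mathrm{Ric}=2\alpha^2(2\,\xi\otimes\xi-\mathrm{Id}).$$
In both cases $DQ=0$, $|Q|^2=w$ and $\mathrm{Ric}=Q^TQ-\frac w2\mathrm{Id}$. These identities give (1.1) with $\varphi=0$. Undoing the rescaling restores $\kappa$. ∎

**Proof of Corollary B.** If $A=0$, case (N) is excluded. Case (H) gives $\kappa h^2=48$ and $\kappa s=-24$, that is, sectional curvature $-4/\kappa$. Conversely, every metric of this curvature gives a soliton. On a closed three-manifold such a metric is unique up to diffeomorphism, by Mostow's rigidity theorem [4]. ∎

**Proof of Corollary C.** Let $A=\alpha\,\mathrm{Id}$ with $\alpha\in C^\infty(M)$. By (2.5),
$$QX=PX-\alpha^2X+\nabla\alpha\times X .$$
In (2.3), set $X=e_j$, take the inner product with $e_j$, and sum over $j$. The symmetric part of $Q$ contributes nothing. For any vector $V$ we have $\sum_j\langle V\times(e_i\times e_j),e_j\rangle=-2\langle V,e_i\rangle$. Since $D$ preserves the cross product, we obtain
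$$0=\sum_i\langle D_{e_i}\nabla\alpha-f_i\nabla\alpha,e_i\rangle=\operatorname{div}\nabla\alpha-\varphi(\nabla\alpha).$$
As $M$ is closed, the strong maximum principle shows that $\alpha$ is constant. So $DA=0$ and Theorem A applies.

In case (F), $s=0$. In case (N), $\gamma=0$, so $\kappa s=-\frac12$. In case (H), $\kappa h^4\le48h^2$, with equality exactly when $\alpha=0$. Since $s=-h^2/2$, the bounds and the equality statement follow. ∎
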